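\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Finite order equivalence implies formal equivalence]
{Finite order equivalence implies formal equivalence: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zaitsev's theorem that two families of germs of
real-analytic sets in $\C^n$, or of ideals, that are equivalent of every finite
order are formally equivalent. It uses only linear algebra and Hilbert's basis
theorem. We also recover his description of all formal equivalences, with
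algebraic groups in place of Nash groups, and his results for self-maps and
vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Two germs of real-analytic sets in $\C^n$ can be compared by a convergent change
of complex coordinates, by a formal one, or by a separate change of coordinates
for each finite order. For submanifolds, Baouendi, Rothschild and Zaitsev
\cite{BRZ} showed that the choice makes no difference at points in general
position, whereas the surfaces of Moser and Webster \cite{MW} separate the first
notion from the second. Zaitsev \cite{Z} proved that the second and the third
always agree, even for arbitrary families of ideals. Related statements are due
to van den Dries \cite{D} for complete local rings, and to Pham
\cite[Theorem~6.5]{P}, who obtains convergent equivalences between finite
families of ideals in $\C\{z\}$.

The heart of Zaitsev's theorem is that, for fixed $k$, the set of $k$-jets of
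equivalences of order $l$ stops shrinking as $l$ grows. This set is a projection
of a real algebraic set, so a priori it is only semi-algebraic. Accordingly, the
proof in \cite{Z} uses the Tarski--Seidenberg theorem, stratifications, and a
count of dimensions and connected components of Nash groups. It then uses
Grauert--Hironaka division to pass to the limit.

Here we observe that the projection is in fact \emph{algebraic}
(Proposition~\ref{alg}), so that it stabilizes by Hilbert's basis theorem. The
reason is that the jets to be eliminated form a unipotent group, and can be
removed one parameter at a time by polynomial substitutions (\S\ref{unip}). None
of the tools just listed is needed. The conclusion is also slightly stronger,
since the Nash groups of \cite{Z} turn out to be algebraic (Theorem~\ref{main}).
In \S\ref{fields} the same proof is applied to self-maps and vector fields.

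Both ingredients of the proof have classical sources, although we prove them in
full. Lemma~\ref{product} is a case of the Kostant--Rosenlicht theorem that
orbits of unipotent groups are closed \cite{R}, and elimination along
one-parameter subgroups is the usual way to describe such orbits over $\R$, see
\cite[\S3.1]{CG}. Lemma~\ref{lift} is the Mittag-Leffler argument, which is used
in \cite{Z} as well. Unipotence plays a similar role in Kerner's comparison of
real and complex equivalence of germs \cite{Ke}. For certain hypersurfaces in
$\C^2$, algebraicity of the jets of formal equivalences was obtained by Kowalski
\cite{Ko} through jet parametrization.

\section{Preliminaries}\label{preli}

\subsection{Jets and algebraic sets}
Let $z=x+iy\in\C^n$ and let $\m$ be the maximal ideal of $\R[[x,y]]$. Denote by
$\G$ the group of invertible formal maps $\Phi\colon(\C^n,0)\to(\C^n,0)$ whose
components are power series in $z$. Each $\Phi\in\G$ gives an automorphism
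$\Phi^*f:=f\circ\Phi$ of $\R[[x,y]]$, and $(\Phi\circ\Psi)^*=\Psi^*\Phi^*$. For
$k\ge1$ we write $j^k$ for truncation after degree $k$, and identify jets with
polynomials. Thus the group $\G^k:=j^k\G$ is a subset of a finite-dimensional
real vector space.

If $Y$ is any subset of such a space, a set is \emph{algebraic in $Y$} if it is
the common zero set in $Y$ of some real polynomials. When $Y$ is the whole space
we simply say \emph{algebraic}. By Hilbert's basis theorem, ideals in rings of
polynomials and of formal power series over $\R$ are finitely generated. In
particular, every decreasing sequence of sets algebraic in $Y$ stabilizes.

\subsection{Equivalences}
Let $(I_\alpha)_{\alpha\in A}$ and $(I'_\alpha)_{\alpha\in A}$ be families of
ideals in $\R[[x,y]]$, indexed by an arbitrary set $A$. Following \cite{Z}, we
call $\Phi\in\G$
\begin{enumerate}
\item a \emph{formal equivalence} between them if $\Phi^*I'_\alpha=I_\alpha$ for
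all $\alpha$;
\item an \emph{equivalence of order $k$} between them if
$\Phi^*I'_\alpha+\m^k=I_\alpha+\m^k$ for all $\alpha$.
\end{enumerate}
For germs at $0$ of real-analytic sets, these terms refer to their ideals in
$\R[[x,y]]$.

\begin{Thm}[Zaitsev {\cite[Theorem~2.1]{Z}}]\label{maincor}
Two families of ideals in $\R[[x,y]]$ admit a formal equivalence if and only if
they admit an equivalence of order $k$ for every $k$. The same therefore holds
for two families of germs at $0$ of real-analytic subsets of $\C^n$.
\end{Thm}

We prove this in \S\ref{proof}, together with the more precise
Theorem~\ref{main}.

\section{Algebraic sets and unipotent groups}\label{unip}

Our first ingredient concerns real square matrices of a fixed size. An
\emph{algebra} is a linear space of such matrices that is closed under
multiplication. For an algebra $N$, let $N^j$ be the span of all products of $j$
of its elements. If $N$ is \emph{nilpotent}, that is, $N^j=0$ for some $j$, then
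$1+N$ is a group.

\begin{Lem}\label{product}
Let $M\subset N$ be nilpotent algebras and let $U$ be an algebraic subgroup of
$1+N$. Then the set of products $U(1+M)$ is algebraic.
\end{Lem}

\begin{proof}
We use induction on $\dim N$. If $M=N$, the set is $1+N$. Otherwise
$M+N^2\ne N$. Indeed, if $N=M+N^2$, then $N=M+N^j$ implies
$N=M+(M+N^j)^2\subset M+N^{j+1}$, and for large $j$ we get $N=M$.

Choose a linear form $\lambda\ne0$ on $N$ that vanishes on $M+N^2$. Its kernel
$N'$ is an algebra containing $M$, and $\chi(h):=\lambda(h-1)$ is a homomorphism
from $1+N$ to $(\R,+)$ with kernel $1+N'$. Put $U':=U\cap(1+N')$. By induction,
$U'(1+M)$ is algebraic.

If $U'=U$ we are done, so let $u\in U$ have $\chi(u)\ne0$. The matrix
\[
u^t:=\sum_{j\ge0}\binom tj(u-1)^j
\]
is a polynomial in $t$, and $\chi(u^t)=t\chi(u)$. It satisfies the equations of
$U$ for $t=1,2,\ldots$, hence for all $t\in\R$. For $h\in1+N$ put
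$\rho(h):=u^{-\chi(h)/\chi(u)}h$. Then
\[
h\in U(1+M)\iff\rho(h)\in U(1+M)\iff\rho(h)\in U'(1+M),
\]
where the last step holds because $\chi$ vanishes at $\rho(h)$ and on $1+M$.
Since $\rho$ is a polynomial map on the affine space $1+N$, the lemma follows.
\end{proof}

\begin{Cor}\label{UB}
Let $B\subset T$ be algebras containing $1$, let $N$ be a nilpotent two-sided
ideal of $T$, and let $U$ be an algebraic subgroup of $1+N$. Then
$UB\cap T^\times$ is algebraic in the group $T^\times$ of invertible elements of
$T$.
\end{Cor}

\begin{proof}
Since $UB\subset B+N$ and $B+N$ is a linear space, we need only consider
$g\in T^\times\cap(B+N)$. Choose $b=b(g)\in B$, depending linearly on $g$, with
$g-b\in N$. Then $bg^{-1}\in1+N$. Hence $b$ is invertible, $gb^{-1}\in1+N$, and
$Bb=B$ by a dimension count. Therefore
\[
g\in UB\iff gb^{-1}\in UB\cap(1+N)=U\bigl(1+(B\cap N)\bigr).
\]
The set on the right is algebraic by Lemma~\ref{product}. Substituting $gb^{-1}$
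into its equations and multiplying by powers of $\det b\ne0$, we obtain
polynomial equations in $g$.
\end{proof}

\section{Lifting of jets}

Our second ingredient turns approximate solutions into exact ones.

\begin{Lem}\label{lift}
Let $P$ be either $\G$ or $\R[[x,y]]^r$, and let $X_1\supset X_2\supset\cdots$
be subsets of $P$ with intersection $X$. Suppose that membership in $X_l$
depends only on the $l$-jet, and that $j^kX_l$ is algebraic in $j^kP$ for all
$k,l\ge1$. Then for each $k$ we have $j^kX=j^kX_l$ for all large $l$. In
particular, $X\ne\emptyset$ if every $X_l$ is nonempty.
\end{Lem}

\begin{proof}
For fixed $k$, the algebraic sets $j^kX_l$ decrease with $l$, so they equal a
fixed set $Y^k\supset j^kX$ for all large $l$. Taking $l$ large for both $k$ and
$k+1$, we see that $j^kY^{k+1}=Y^k$. Hence any element of $Y^k$ extends, one
degree at a time, to some $q\in P$ with $j^lq\in Y^l\subset j^lX_l$ for all
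$l\ge k$. Then $q\in X_l$ for all these $l$, so $q\in X$. Thus $Y^k=j^kX$.
\end{proof}

As a first application we get the case of Krull's intersection theorem that we
need.

\begin{Cor}\label{krull}
Every ideal $I\subset\R[[x,y]]$ equals $\bigcap_l(I+\m^l)$.
\end{Cor}

\begin{proof}
Let $f_1,\ldots,f_r$ generate $I$ and let $f$ lie in the intersection. The sets
$X_l:=\{q\in\R[[x,y]]^r: f-\sum q_sf_s\in\m^{l+1}\}$ are nonempty affine
subspaces, hence so are the sets $j^kX_l$. Lemma~\ref{lift} gives $q$ with
$f=\sum q_sf_s$.
\end{proof}

\section{From finite order to formal equivalences}\label{proof}

The following is \cite[Theorem~5.1]{Z}, with algebraic subgroups in place of
Nash subgroups (see Remark~\ref{nash}).

\begin{Thm}\label{main}
Suppose that the families of ideals $(I_\alpha)_{\alpha\in A}$ and
$(I'_\alpha)_{\alpha\in A}$ in $\R[[x,y]]$ admit equivalences of every finite
order. Then they admit a formal equivalence. Moreover, for $k\ge1$ there are
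subgroups $H^k$, algebraic in $\G^k$, and cosets $R^k=\Lambda_kH^k\subset\G^k$
with these properties:
\begin{enumerate}
\item[(i)] $j^k$ maps $H^{k+1}$ onto $H^k$ and $R^{k+1}$ onto $R^k$;
\item[(ii)] the formal equivalences between the two families are exactly the
formal maps $\Phi$ with $j^k\Phi\in R^k$ for all $k$;
\item[(iii)] for each $k$ there is an $l$ such that every equivalence of order
$l$ has the same $k$-jet as some formal equivalence.
\end{enumerate}
\end{Thm}

Let $X_l\subset\G$ be the set of equivalences of order $l+1$. These sets
decrease, and membership in $X_l$ depends only on the $l$-jet. We check the
remaining hypothesis of Lemma~\ref{lift}.

\begin{Pro}\label{alg}
The set $j^kX_l$ is algebraic in $\G^k$ for all $k,l\ge1$.
\end{Pro}

\begin{proof}
We regard every $\Phi^*$ as a linear operator on the finite-dimensional space
$E:=\R[[x,y]]/\m^{l+1}$, and replace all ideals by their images in $E$. Define
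the following sets of linear operators on $E$:
\begin{align*}
T&:=\{g: g(\m^s)\subset\m^s\text{ for all }s\ge0\},\\
N&:=\{g: g(\m^s)\subset\m^{s+1}\text{ for all }s\ge0\},\\
B&:=\{g\in T: g(I_\alpha)\subset I_\alpha\text{ for all }\alpha\in A\},\\
U&:=\{\Psi^*:\Psi\in\G,\ j^k\Psi=\id\}.
\end{align*}
Then $B\subset T$ are algebras containing $1$, and $N$ is a nilpotent two-sided
ideal of $T$. The group $U$ lies in $1+N$ because $k\ge1$. It is algebraic,
since it consists of the operators $u$ such that $u(1)=1$,
$u(f_1f_2)=u(f_1)u(f_2)$ for all $f_1,f_2\in E$, and each $u(x_j)+iu(y_j)-z_j$
is a complex linear combination of the monomials $z^\gamma$ with
$k<|\gamma|\le l$. So Corollary~\ref{UB} applies.

We may assume that $X_l$ contains some $\Theta$. For $\Phi\in\G$, the invertible
operator $\Phi^*(\Theta^*)^{-1}$ maps $I_\alpha$ onto $\Phi^*I'_\alpha$. As $E$
is finite-dimensional, this gives
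\begin{equation}\label{inB}
\Phi\in X_l\iff\Phi^*(\Theta^*)^{-1}\in B.
\end{equation}
Now view $\Lambda\in\G^k$ as a polynomial map. The elements of $\G$ with $k$-jet
$\Lambda$ are the maps $\Lambda\circ\Psi$ with $j^k\Psi=\id$, and
$(\Lambda\circ\Psi)^*=\Psi^*\Lambda^*$. Since $U$ is a group, \eqref{inB} yields
\[
\Lambda\in j^kX_l\iff\Lambda^*(\Theta^*)^{-1}\in UB.
\]
The operator $\Lambda^*(\Theta^*)^{-1}\in T^\times$ depends polynomially on
$\Lambda$, so the claim follows from Corollary~\ref{UB}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{maincor} and~\ref{main}]
By Corollary~\ref{krull}, applied to $I_\alpha$ and $\Phi^*I'_\alpha$, the set
of formal equivalences is $X:=\bigcap_lX_l$. By Proposition~\ref{alg} and
Lemma~\ref{lift}, for each $k$ we have
\begin{equation}\label{stable}
j^kX=j^kX_l\quad\text{for all large }l.
\end{equation}
This is (iii). It also shows that $X$ is nonempty exactly when every $X_l$ is,
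which is Theorem~\ref{maincor}.

Let $H$ be the group of formal equivalences of $(I_\alpha)$ with itself, and put
$H^k:=j^kH$ and $R^k:=j^kX$. Then (i) is immediate. For any $\Phi_0\in X$ we
have $X=\Phi_0\circ H$, so $R^k=(j^k\Phi_0)H^k$. By \eqref{stable} and
Proposition~\ref{alg}, $R^k$ is algebraic in $\G^k$. So is $H^k$, which is $R^k$
in the case $I'_\alpha=I_\alpha$. Finally, if $j^k\Phi\in R^k\subset j^kX_k$ for
all $k$, then $\Phi$ lies in every $X_k$, hence in $X$. The converse is clear,
and (ii) follows.
\end{proof}

\begin{Rem}\label{nash}
An algebraic subgroup of $\G^k$ is a Nash subgroup in the sense of \cite{Z}, for
the standard reason. Near a nonsingular point, which exists
\cite[\S3.3]{BCR}, it is the zero set of polynomials with independent
differentials. Right translations, which are linear maps, carry this description
to all its points. Also, if $H$ is defined by $(I'_\alpha)$ instead of
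$(I_\alpha)$, the same proof gives $R^k=H^k(j^k\Phi_0)$, so the cosets can be
taken on either side.
\end{Rem}

\begin{Rem}
The proof of Theorem~\ref{main} uses neither the order nor the topology of $\R$.
It applies equally to families of ideals in $K[[t_1,\ldots,t_n]]$ under formal
changes of the coordinates $t$, for any field $K$ of characteristic zero. The
characteristic enters only through the powers $u^t$ in Lemma~\ref{product}.
\end{Rem}

\section{Self-maps and vector fields}\label{fields}

Let $(F_\alpha)$ and $(F'_\alpha)$ be families of germs of real-analytic
self-maps of $\C^n$ fixing $0$. Here $\Phi\in\G$ is a \emph{formal equivalence}
if $F'_\alpha=\Phi\circ F_\alpha\circ\Phi^{-1}$ for all $\alpha$, and an
\emph{equivalence of order $k$} if these identities hold modulo $\m^k$. For
families of germs of real-analytic vector fields vanishing at $0$, the
identities are $\xi'_\alpha=\Phi_*\xi_\alpha$. To recover the results of
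\cite[\S6]{Z}, we only have to change the algebra $B$.

\begin{Thm}
Theorems~\ref{maincor} and~\ref{main} hold for families of germs of
real-analytic self-maps fixing $0$, and for families of germs of real-analytic
vector fields vanishing at $0$.
\end{Thm}

\begin{proof}
Let $X_l$ again be the set of equivalences of order $l+1$. Self-maps act on $E$
by substitution and vector fields act as derivations. In both cases two objects
induce the same operator exactly when they have the same $l$-jet. If $D_\alpha$
and $D'_\alpha$ are the operators induced by the two families, then
$\Phi\in X_l$ means that $D'_\alpha=(\Phi^*)^{-1}D_\alpha\Phi^*$ for all
$\alpha$. Hence \eqref{inB} holds with
\[
B:=\{g\in T: gD_\alpha=D_\alpha g\text{ for all }\alpha\},
\]
and Proposition~\ref{alg} follows as before. This time $\bigcap_lX_l$ is the set
of formal equivalences directly from the definitions. The rest of
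\S\ref{proof} is unchanged.
\end{proof}

\begin{thebibliography}{BCR}

\bibitem[BRZ]{BRZ}
M.~S. Baouendi, L.~P. Rothschild and D.~Zaitsev,
\emph{Equivalences of real submanifolds in complex space},
J. Differential Geom. \textbf{59} (2001), 301--351.

\bibitem[BCR]{BCR}
J.~Bochnak, M.~Coste and M.-F. Roy,
\emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[CG]{CG}
L.~Corwin and F.~P. Greenleaf,
\emph{Representations of nilpotent Lie groups and their applications, Part I},
Cambridge University Press, 1990.

\bibitem[D]{D}
L.~van den Dries,
\emph{Isomorphism of complete local noetherian rings and strong approximation},
Proc. Amer. Math. Soc. \textbf{136} (2008), 3435--3448.

\bibitem[Ke]{Ke}
D.~Kerner,
\emph{Equivalence of germs (of mappings and sets) over $k$ vs that over $K$},
arXiv:2504.10922.

\bibitem[Ko]{Ko}
R.~T. Kowalski,
\emph{Rational jet dependence of formal equivalences between real-analytic
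hypersurfaces in $\C^2$}, arXiv:math/0108165.

\bibitem[MW]{MW}
J.~K. Moser and S.~M. Webster,
\emph{Normal forms for real surfaces in $\C^2$ near complex tangents and
hyperbolic surface transformations}, Acta Math. \textbf{150} (1983), 255--296.

\bibitem[P]{P}
Pham Hoang Hiep,
\emph{Monge--Amp\`ere invariants and the classification of plurisubharmonic
singularities}, arXiv:2612.27092.

\bibitem[R]{R}
M.~Rosenlicht,
\emph{On quotient varieties and the affine embedding of certain homogeneous
spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\bibitem[Z]{Z}
D.~Zaitsev,
\emph{Formal and finite order equivalences},
Math. Z. \textbf{269} (2011), 687--696; arXiv:0912.1869.

\end{thebibliography}

\end{document}
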